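\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}

\title{Largest $t$-intersecting families without long chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
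\vspace{-3em}
\begin{abstract}
Frankl proposed two conjectures, one for each parity of $n+t$, on the largest size of a $t$-intersecting family $\cF\subseteq2^{[n]}$ with no chain of $k+1$ sets. We prove both conjectures for all $n$, $t$ and $k$. When $n+t$ is odd, Frankl's bound involves an auxiliary maximum. We evaluate it for $n\ge2400k^4t^2$, which gives the correct form of a recently disproved conjecture of Balogh, Linz and Patk\'os.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $[n]=\{1,\ldots,n\}$, and let $\binom{V}{j}$ and $\binom{V}{\le j}$ consist of the subsets of $V$ of size $j$ and of size at most $j$, respectively. We call $\binom{V}{j}$ a \emph{layer}, and take $\binom{n}{j}=0$ unless $0\le j\le n$. A family $\cF\subseteq2^{[n]}$ is \emph{$k$-Sperner} if it contains no chain $A_0\subsetneq\cdots\subsetneq A_k$. Sperner~\cite{Sperner} showed that a middle layer is a largest $1$-Sperner family, and Erd\H{o}s~\cite{Erdos} showed that $k$ middle layers form a largest $k$-Sperner family.

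A family $\cF$ is \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\cF$, and \emph{intersecting} if this holds with $t=1$. Katona~\cite{Katona} determined the largest $t$-intersecting families in $2^{[n]}$. In 1968, Milner~\cite{Milner} proved that a $t$-intersecting $1$-Sperner family has at most $\binom{n}{\lceil(n+t)/2\rceil}$ members. Frankl~\cite{Frankl1990} found the largest size of an intersecting $k$-Sperner family, and further proofs were given in~\cite{Gerbner,GMT}.

All these theorems are special cases of one question: how large can a $t$-intersecting $k$-Sperner family be? In 2021, Frankl~\cite{Frankl2021} conjectured an answer for each parity of $n+t$. We follow the formulation in~\cite{BLP}. For a family $\cG$ of $s$-sets, its \emph{$e$-th shadow} $\partial^e\cG$ consists of the $(s-e)$-sets contained in some member of $\cG$. It is empty if $e>s$. For odd $n+t$, put
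\[
g(n,t,k)=\max\Big\{|\cG|-|\partial^k\cG|:\ \cG\subseteq\tbinom{[n]}{(n-t+1)/2}\text{ is intersecting}\Big\}.
\]

\begin{conj}[Frankl]\label{conj:frankl}
Let $n\ge t\ge1$ and $k\ge1$, and let $\cF\subseteq2^{[n]}$ be $t$-intersecting and $k$-Sperner.
\begin{enumerate}
\item[\textup{(i)}] If $n+t$ is even, then $|\cF|\le\sum_{i=0}^{k-1}\binom{n}{(n+t)/2+i}$.
\item[\textup{(ii)}] If $n+t$ is odd, then $|\cF|\le g(n,t,k)+\sum_{i=1}^{k}\binom{n}{(n+t-1)/2+i}$.
\end{enumerate}
\end{conj}

Frankl~\cite{Frankl2021} obtained partial results, including (i) for $t\ge n-O(\sqrt n)$. Balogh, Linz and Patk\'os~\cite{BLP} proved (i) when $t$ and $k$ are fixed and $n$ is large. They left (ii) open, and conjectured that for large $n$ it holds with $g(n,t,k)$ attained by $\cG=\binom{[n-t]}{(n-t+1)/2}$. Yang and Zhang~\cite{YangZhang} recently disproved this stronger conjecture whenever $(k-1)(t-1)\ge2$, by exhibiting a better family $\cG$. Their construction leaves the upper bound open.

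We prove both parts of Frankl's conjecture with no restriction on the parameters.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:frankl} holds for all $n\ge t\ge1$ and $k\ge1$, and both bounds are attained. If $n+t$ is even and $t\ge2$, then equality holds only for $\cF=\bigcup_{i=0}^{k-1}\binom{[n]}{(n+t)/2+i}$.
\end{theorem}

We also evaluate $g(n,t,k)$ in two ranges, one of which covers all fixed $t,k$ and large $n$.

\begin{theorem}\label{thm:value}
Let $t,k\ge1$, $d\ge0$ and $n=2d+1+t$, and put $h=\min\{d,\lfloor(k-1)(t-1)/2\rfloor\}$. If $n\ge2400k^4t^2$ or $n\le k(t-1)+2$, then
\[
g(n,t,k)=\sum_{b=0}^{h}\binom{t+2h}{b}\left(\binom{n-t-2h}{d+1-b}-\binom{n-t-2h}{d+1-b-k}\right).
\]
\end{theorem}

In these ranges a largest $t$-intersecting $k$-Sperner family is as follows. Put $q=(n+t-1)/2$ and fix a set $Y$ of size $t+2h$. Take all sets of sizes $q+1,\ldots,q+k-1$, the $q$-sets with at least $t+h$ elements in $Y$, and the $(q+k)$-sets with fewer than $t+h$ elements in $Y$. The candidate in~\cite{BLP} is this family with $h=0$, and the counterexample in~\cite{YangZhang} is this family with $h=1$. Together with~\cite{YangZhang}, our theorems show that the conjecture of Balogh, Linz and Patk\'os holds exactly when $(k-1)(t-1)\le1$.

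\begin{rmk}
We do not obtain a closed formula for $g(n,t,k)$ between the two ranges of Theorem~\ref{thm:value}, and the bound $2400k^4t^2$ is not optimized. Some restriction on $n$ is necessary. For $(n,t,k)=(11,2,2)$ the displayed sum is $42$, while the $5$-sets containing a fixed element give $g(11,2,2)\ge45$.
\end{rmk}

The proof in~\cite{BLP} combines compression with Katona's circle method. We instead use an idea from the work of Ge, Wang, Xu and Zhang~\cite{GWXZ} on Sperner families of bounded VC-dimension. They count only those shattered sets that are ballot sets for a random ordering of the coordinates. The resulting weights telescope, and this turns the Sauer--Shelah bound into a single binomial coefficient. We put the analogous weights on the downset generated by a family, and Katona's shadow theorem takes the place of the Sauer--Shelah lemma. This gives (i) directly. For (ii), the same weights confine the problem to $k+1$ layers, where a theorem of Lehman and Ron~\cite{LehmanRon} applies. Theorem~\ref{thm:value} is proved by a randomized form of the pushing--pulling method of Ahlswede and Khachatrian~\cite{AK}; see also~\cite{Filmus}.

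\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Some standard tools}

A \emph{downset} is a family closed under taking subsets. For $\cK\subseteq2^{[n]}$, write $\cK_j=\cK\cap\binom{[n]}{j}$. A chain in $2^{[n]}$ is \emph{symmetric} if its members have sizes $a,a+1,\ldots,n-a$ for some $a$. We use the following three results.

\begin{lemma}[\cite{BTK}]\label{lem:scd}
The family $2^{[n]}$ can be partitioned into symmetric chains.
\end{lemma}

\begin{lemma}[\cite{Katona}]\label{lem:katona}
If $\cG$ is a $t$-intersecting family of $a$-sets and $0\le e\le t\le a$, then $|\partial^e\cG|\ge|\cG|\binom{2a-t}{a-e}/\binom{2a-t}{a}$.
\end{lemma}

\begin{lemma}[\cite{LehmanRon}]\label{lem:LR}
Let $a<b$. Let $X_1,\ldots,X_\nu$ be distinct $a$-sets and $Y_1,\ldots,Y_\nu$ be distinct $b$-sets with $X_i\subseteq Y_i$ for all $i$. Then these $2\nu$ sets can be covered by $\nu$ pairwise disjoint chains, each consisting of one set of every size $a,a+1,\ldots,b$.
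\end{lemma}

We also use two forms of the LYM inequality. A $k$-Sperner family $\cF$ satisfies $\sum_j|\cF_j|/\binom nj\le k$, and for $\cG\subseteq\binom{[m]}{a}$ the ratio $|\partial^e\cG|/\binom{m}{a-e}$ is nondecreasing in $e$ for $0\le e\le a$.

For $x<y$, the \emph{shift} $S_{xy}$ replaces each $A\in\cG$ with $y\in A$ and $x\notin A$ by $(A\setminus\{y\})\cup\{x\}$, unless this set is already in $\cG$. A family is \emph{shifted} if every shift fixes it. Shifts preserve sizes of families, containment between families and the intersecting property. They do not increase $|\partial^e\cG|$, and a sequence of shifts can change a family only finitely many times; see~\cite{FranklShift}.

For a set $A$, let $\ell(A)$ be the largest $\ell\ge0$ with $[\ell]\subseteq A$. The shadows of a shifted family have the following well-known description.

\begin{lemma}\label{lem:run}
If $\cG\subseteq\binom{[n]}{s}$ is shifted and $e\ge0$, then $|\partial^e\cG|=\sum_{A\in\cG}\binom{\ell(A)}{e}$.
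\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
For an $(s-e)$-set $X$, form $X^+$ by adding the $e$ smallest elements not in $X$. As $\cG$ is shifted, $X\in\partial^e\cG$ if and only if $X^+\in\cG$. Moreover, $X^+=A$ if and only if $X$ is obtained from $A$ by deleting $e$ elements of $[\ell(A)]$.
\end{proof}

\subsection{Ballot weights and the proof of Theorem~\ref{thm:main}}

Put $u=n-t$ and $d=\lfloor u/2\rfloor$. A family is \emph{$u$-union} if $|A\cup B|\le u$ for all its members $A,B$. Taking complements turns $t$-intersecting $k$-Sperner families into $u$-union $k$-Sperner families, and conversely. In both parts of Conjecture~\ref{conj:frankl}, the sum of binomial coefficients equals $\Sigma_d$, where
\[
\Sigma_a=\binom na+\binom n{a-1}+\cdots+\binom n{a-k+1}.
\]

The downset generated by a $u$-union family is again $u$-union. However, bounding the size of this downset makes no use of the condition on chains. Following~\cite{GWXZ}, we therefore look for weights under which $\binom{[n]}{\le d}$ has total weight $\Sigma_d$. For $0\le j\le n$, define
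\[
w_j=\max\left\{0,\ 1-\binom{n}{j-k}\Big/\binom nj\right\}.
\]
The ratio here is $0$ for $j<k$, and is $\prod_{e=0}^{k-1}\frac{j-e}{n-j+e+1}$ for $j\ge k$. Hence $w_0\ge w_1\ge\cdots\ge w_n$. We also have $w_j>0$ for $j\le n/2$, and telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{j=0}^{a}w_j\binom nj=\Sigma_a\qquad\text{for }0\le a\le n/2.
\end{equation}

\begin{lemma}\label{lem:ballot}
If $\cK\subseteq2^{[n]}$ is a downset and $\cF\subseteq\cK$ is $k$-Sperner, then $|\cF|\le\sum_{j=0}^nw_j|\cK_j|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ballot}]
Fix a partition as in Lemma~\ref{lem:scd}, and let $\cB$ consist of the sets that have fewer than $k$ sets below them in their chain. A $j$-set lies outside $\cB$ exactly when its chain also contains a $(j-k)$-set. A symmetric chain that meets a layer meets every layer at least as large. So there are $\min\{\binom nj,\binom n{j-k}\}$ such $j$-sets, and $|\cB_j|=w_j\binom nj$.

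Apply a permutation $\pi$ of $[n]$ to the partition. The downset $\cK$ meets each resulting chain $\cC$ in an initial segment, so
\[
|\cF\cap\cC|\le\min\{k,|\cK\cap\cC|\}=|\cK\cap\cC\cap\pi(\cB)|.
\]
Summing over the chains gives $|\cF|\le|\cK\cap\pi(\cB)|$. For uniformly random $\pi$, a fixed $j$-set belongs to $\pi(\cB)$ with probability $w_j$. Taking expectations proves the lemma.
\end{proof}

For $k=1$ and the bracketing partition of~\cite{GKstrong}, the family $\cB$ consists of the ballot sets of~\cite{GWXZ}, and the $w_j$ are the weights used there.

The next lemma says that the large members of a $u$-union family weigh no more than the small sets missing from it. The pairing of layers is the one used by Katona~\cite{Katona}.

\begin{lemma}\label{lem:pair}
Every $u$-union family $\cK\subseteq2^{[n]}$ satisfies
\[
\sum_{j>u-d}w_j|\cK_j|\le\sum_{j=0}^{d}w_j\left(\binom nj-|\cK_j|\right).
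\]
The inequality is strict if $t\ge2$ and $\cK$ has a member of size greater than $u-d$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Members of $\cK$ have size at most $u$, so the left side involves only the sizes $u+1-j$ with $1\le j\le d$. Fix such a $j$, and let $\cG$ consist of the complements of the members of $\cK_{u+1-j}$. Then $\cG$ is a $t$-intersecting family of $(j+t-1)$-sets. Each member of $\partial^{t-1}\cG$ is a $j$-set disjoint from some member of $\cK_{u+1-j}$, and hence is not in $\cK$. By Lemma~\ref{lem:katona},
\[
\binom nj-|\cK_j|\ge|\partial^{t-1}\cG|\ge\frac{j+t-1}{j}\,|\cK_{u+1-j}|.
\]
Since $w_j>0$ and $w_j\ge w_{u+1-j}$, both assertions follow on multiplying by $w_j$ and summing.
\end{proof}

These two lemmas suffice when $u$ is even. When $u$ is odd, the layer $\binom{[n]}{d+1}$ has no partner, and its weight is too large to give the exact answer. We will therefore split the family into an upper, a middle and a lower part, and use the weights only on the outer two. The device is a variant of the lattice of $k$-families of Greene and Kleitman~\cite{GKstructure}.

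A \emph{tower} $\bT$ is a sequence of downsets
\[
\cD^1\supseteq\cU^1\supseteq\cD^2\supseteq\cU^2\supseteq\cdots\supseteq\cD^k\supseteq\cU^k
\]
such that $\cU^i$ contains all proper subsets of members of $\cD^i$. Its \emph{body} is $\bigcup_i(\cD^i\setminus\cU^i)$, and $\|\bT\|=\sum_i(|\cD^i|-|\cU^i|)$ is the size of the body. Each $\cD^i\setminus\cU^i$ is an antichain, so the body is a $k$-Sperner subfamily of $\cD^1$. The termwise union and the termwise intersection of two towers are towers, and
\begin{equation}\label{eq:modular}
\|\bT\cup\bT'\|+\|\bT\cap\bT'\|=\|\bT\|+\|\bT'\|.
\end{equation}

\begin{prop}\label{prop:middle}
Let $u=2d+1$, and let $\cF\subseteq2^{[n]}$ be $u$-union and $k$-Sperner. There is a $k$-Sperner family $\cF'\subseteq 2^{[n]}$ with $|\cF'|\ge|\cF|$ such that all its members have sizes between $d+1-k$ and $d+1$, and $\cF'_{d+1}$ is intersecting.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
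Let $\cF^1$ consist of the maximal members of $\cF$, let $\cF^2$ consist of the maximal members of $\cF\setminus\cF^1$, and so on. Then $\cF^1,\ldots,\cF^k$ partition $\cF$. Let $\cD^i$ be the downset generated by $\cF^i$, and put $\cU^i=\cD^i\setminus\cF^i$. Every member of $\cF^{i+1}$ is a proper subset of a member of $\cF^i$. Hence these downsets form a tower $\bT$ with body $\cF$. Its first term $\cK=\cD^1$ is $u$-union.

Let $\bL_a$ be the tower whose $i$-th pair of terms is $\binom{[n]}{\le a-i+1}\supseteq\binom{[n]}{\le a-i}$. Then $\|\bL_a\|=\Sigma_a$, and $\bL_d$ is termwise contained in $\bL_{d+1}$. Put
\[
\bT^+=\bT\cup\bL_{d+1},\qquad\bT^0=(\bT\cap\bL_{d+1})\cup\bL_d,\qquad\bT^-=\bT\cap\bL_d.
\]
Applying \eqref{eq:modular} to $\bT,\bL_{d+1}$ and then to $\bT\cap\bL_{d+1},\bL_d$, we get
\begin{equation}\label{eq:split}
|\cF|=\|\bT^0\|+(\|\bT^+\|-\Sigma_{d+1})+(\|\bT^-\|-\Sigma_d).
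\end{equation}
The bodies of $\bT^+$ and $\bT^-$ lie in the downsets $\cK\cup\binom{[n]}{\le d+1}$ and $\cK\cap\binom{[n]}{\le d}$, respectively. Since $d+1\le n/2$, Lemma~\ref{lem:ballot} and \eqref{eq:telescope} give
\[
\|\bT^+\|-\Sigma_{d+1}\le\sum_{j>d+1}w_j|\cK_j|,
\qquad
\|\bT^-\|-\Sigma_d\le-\sum_{j=0}^dw_j\left(\binom nj-|\cK_j|\right).
\]
By Lemma~\ref{lem:pair}, the two right sides have sum at most zero. So \eqref{eq:split} yields $|\cF|\le\|\bT^0\|$.

Let $\cF'$ be the body of $\bT^0$. The first term of $\bT^0$ is $\binom{[n]}{\le d}\cup\cK_{d+1}$, and its last term contains $\binom{[n]}{\le d-k}$. Thus the members of $\cF'$ have the required sizes, and $\cF'_{d+1}\subseteq\cK_{d+1}$. Finally, $\cK_{d+1}$ is intersecting because $2(d+1)>u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After taking complements, let $\cF$ be a $u$-union $k$-Sperner family.

Suppose first that $u=2d$, and let $\cK$ be the downset generated by $\cF$. By Lemmas~\ref{lem:ballot} and~\ref{lem:pair} and by \eqref{eq:telescope},
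\[
|\cF|\le\sum_{j=0}^nw_j|\cK_j|\le\sum_{j=0}^dw_j\binom nj=\Sigma_d.
\]
The family $\bigcup_{i=0}^{k-1}\binom{[n]}{d-i}$ attains this bound. If $t\ge2$ and $|\cF|=\Sigma_d$, then the strict part of Lemma~\ref{lem:pair} shows that $\cF\subseteq\binom{[n]}{\le d}$. The numbers $|\cF_j|/\binom nj$ lie in $[0,1]$ and have sum at most $k$. Since $\binom n0<\cdots<\binom nd$, this forces $\cF=\bigcup_{i=0}^{k-1}\binom{[n]}{d-i}$.

Now suppose that $u=2d+1$, and write $g=g(n,t,k)$. Take $\cF'$ from Proposition~\ref{prop:middle}, and put $\cG=\cF'_{d+1}$. If $k>d+1$, then $\partial^k\cG$ is empty, and so $|\cF'|\le\Sigma_d+|\cG|\le\Sigma_d+g$.

Let $k\le d+1$. Every $\cG'\subseteq\cG$ is intersecting, and hence satisfies $|\partial^k\cG'|\ge|\cG'|-g$. By the defect form of Hall's theorem, the containment graph between $\cG$ and $\binom{[n]}{d+1-k}$ has a matching of size $\nu\ge|\cG|-g$. Lemma~\ref{lem:LR} gives $\nu$ disjoint chains, each consisting of $k+1$ sets and ending in a member of $\cG$. As $\cF'$ is $k$-Sperner, each of these chains contains a set outside $\cF'$. The size of this set is between $d+1-k$ and $d$. Therefore
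\[
|\cF|\le|\cF'|\le\Sigma_d-\nu+|\cG|\le\Sigma_d+g.
\]

For sharpness, let $\cG$ attain $g$, and take $\cG\cup\big(\bigcup_{i=0}^{k-1}\binom{[n]}{d-i}\setminus\partial^k\cG\big)$. This family is $(2d+1)$-union and has size $\Sigma_d+g$. A chain of $k+1$ of its members would end in $\cG$ and start in $\partial^k\cG$, so the family is $k$-Sperner.
\end{proof}

\subsection{Symmetrization and the proof of Theorem~\ref{thm:value}}

From now on $n=2d+1+t$ and $s=d+1$. For $\cG\subseteq\binom{[n]}s$, put $\Phi(\cG)=|\cG|-|\partial^k\cG|$. For $0\le r\le d$, define
\[
\cA^r=\Big\{A\in\tbinom{[n]}{s}:|A\cap[2r+1]|\ge r+1\Big\},\qquad\gamma_r=\Phi(\cA^r).
\]
The family $\cA^r$ is shifted and intersecting. The families $\cA^r$ and $\partial^k\cA^r$ consist of all sets of sizes $s$ and $s-k$, respectively, with at most $d-r$ elements outside $[2r+1]$. Thus the sum in Theorem~\ref{thm:value} equals $\gamma_{d-h}$, and it remains to prove $g(n,t,k)\le\gamma_{d-h}$.

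Call a family \emph{$m$-symmetric} if it is invariant under all permutations of $[m]$. We will increase $m$ one step at a time and keep track of the loss in $\Phi$. For $0\le r<d$, with $i=d-r$ and $N=n-2r-2=2i+t-1$, put
\[
P_e=\frac{\binom{2r+1}{r-e}}{\binom{2r+1}{r}},\qquad
E_r=i(P_{k-1}-P_k)-(t-1)(1-P_{k-1}),\qquad
c_r=\frac1N\binom Ni\binom{2r+1}{r}.
\]
We will see that a loss can occur only when $m=2r+1$ and $E_r<0$. For large $n$ this can happen both for $r$ close to $d$ and for small $r$. To remove the losses at small $r$, we replace a small portion of the $k$-th shadow by a weighted first shadow. Given $\lambda,\delta\in[0,1]$ and a function $\tau:\binom{[n]}s\to[1-\delta,1+\delta]$, define
\[
\Psi(\cG)=\sum_{A\in\cG}\left(1-(1-\lambda)\binom{\ell(A)}{k}-\lambda\tau(A)\ell(A)\right).
\]
If $\lambda=0$, then $\Psi=\Phi$ on shifted families by Lemma~\ref{lem:run}.

\begin{prop}\label{prop:step}
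Let $1\le m\le2d$, and suppose that $\tau$ is invariant under permutations of $[m+1]$. If $\cG\subseteq\binom{[n]}s$ is shifted, intersecting and $m$-symmetric, then there is a shifted, intersecting and $(m+1)$-symmetric family $\cG'\subseteq\binom{[n]}s$ with the following property. If $m$ is even, then $\Psi(\cG')\ge\Psi(\cG)$. If $m=2r+1$ and $i=d-r$, then for some $\theta\in[0,1]$,
\begin{equation}\label{eq:step}
\Psi(\cG')-\Psi(\cG)\ge\theta c_r\left((1-\lambda)E_r+\lambda\Big(\frac{2i}{r+2}-(4i+t)\delta\Big)\right).
\end{equation}
Moreover, $\gamma_{r+1}-\gamma_r=c_rE_r$ for all $0\le r<d$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Put $V=[n]\setminus[m+1]$. For $B\subseteq V$, write $a(B)=s-|B|$. When $0\le a(B)\le m+1$, the \emph{restricted family} at $B$ is $\cG(B)=\{X\subseteq[m+1]:X\cup B\in\cG\}$. Since $\cG$ is shifted and $m$-symmetric, $\cG(B)$ is of one of three kinds. It is empty, or it is the \emph{full} layer $\binom{[m+1]}{a(B)}$, or it is $\binom{[m]}{a(B)}$ with $1\le a(B)\le m$. In the last case we call $B$ \emph{exceptional}. Let $\cH^a$ be the class of exceptional sets $B$ with $a(B)=a$.

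For a collection $\cU$ of exceptional sets, obtain $\cG[\cU]$ from $\cG$ by making the restricted family full at every $B\in\cU$, and empty at every other exceptional $B$. This family is $(m+1)$-symmetric.

\begin{claim}\label{clm:valid}
The family $\cG[\cU]$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] It is intersecting, provided that $B\cap B'\ne\emptyset$ for all $B,B'\in\cU$ with $a(B)+a(B')=m+1$.
\item[\textup{(b)}] It is fixed by every shift $S_{xy}$ with $x\le m+1$.
\item[\textup{(c)}] It is shifted if $\cU$ is a union of classes $\cH^a$.
\end{enumerate}
\end{claim}

\begin{poc}
For (a), suppose that $\cG[\cU]$ has two disjoint members, and let $B,B'$ be their parts in $V$. Then $\cG(B)$ and $\cG(B')$ are nonempty, and $a(B)+a(B')\le m+1$. If this sum is at most $m$, then these two families contain disjoint subsets of $[m]$. If the sum is $m+1$ and one of the two families is full, then it contains the complement in $[m+1]$ of a member of the other. In either case $\cG$ is not intersecting. So the sum is $m+1$ and $B,B'\in\cU$, contrary to the assumption.

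For (b), the case $y\le m+1$ follows from symmetry. Otherwise, let $A\in\cG[\cU]$ with $y\in A$ and $x\notin A$, and put $B=A\cap V$. Then $a(B)\le m$ and $[a(B)]\in\cG(B)$. As $\cG$ is shifted, $[a(B)]\cup\{m+1\}\in\cG(B\setminus\{y\})$. Hence $\cG(B\setminus\{y\})$ is full, and $(A\setminus\{y\})\cup\{x\}\in\cG[\cU]$.

For (c), let $m+1<x<y$ and $B'=(B\setminus\{y\})\cup\{x\}$, where $y\in B$ and $x\notin B$. Then $\cG(B)\subseteq\cG(B')$. If $\cG(B)$ is full, then so is $\cG(B')$. If $B\in\cU$, then either $\cG(B')$ is full or $B'$ lies in the same class as $B$. Thus $S_{xy}$ fixes $\cG[\cU]$, and (b) covers the other shifts.
\end{poc}

For each pair $\{a,m+1-a\}$ with $1\le a<(m+1)/2$, select $\cH^a$ with probability $\frac{m+1-a}{m+1}$, and otherwise select $\cH^{m+1-a}$. Let $\cU$ be the union of the selected classes. Then every $B\in\cH^a$ with $2a\ne m+1$ belongs to $\cU$ with probability $\frac{m+1-a}{m+1}$.

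If $B\in\cH^a$ and $X\in\binom{[m+1]}a$, then $\ell(X\cup B)=\ell(X)$, because $a\le m$. By Lemma~\ref{lem:run},
\begin{equation}\label{eq:fiber}
\sum_{X\in\binom{[m]}a}\binom{\ell(X\cup B)}e=\binom m{a-e},
\qquad
\sum_{X\in\binom{[m+1]}a}\binom{\ell(X\cup B)}e=\binom{m+1}{a-e}.
\end{equation}
For $2a\ne m+1$, the expected change of the sum of $\binom{\ell(X\cup B)}e$ over the restricted family at $B$ is therefore
\[
\frac{m+1-a}{m+1}\binom{m+1}{a-e}-\binom m{a-e}=-\frac e{m+1}\binom{m+1}{a-e}.
\]
This is zero for $e=0$, and is at most zero for $e=1$ and $e=k$. Also, $\tau(X\cup B)$ is nonnegative and independent of $X$. So the contribution of $B$ to $\Psi$ does not decrease in expectation. If $m$ is even, this accounts for all exceptional sets, and by Claim~\ref{clm:valid} some outcome $\cG'=\cG[\cU]$ is as required.

Now let $m=2r+1$. The remaining class $\cH=\cH^{r+1}$ consists of $i$-subsets of $V$, and $|V|=N$. Put $\theta=|\cH|/\binom Ni$. Choose $v\in V$ uniformly, and let $\cH_v=\{B\in\cH:v\in B\}$. The expected size of $\cH_v$ is $i|\cH|/N$. By Claim~\ref{clm:valid}, the family $\cG[\cU\cup\cH_v]$ is intersecting, and lies between the shifted families $\cG[\cU]$ and $\cG[\cU\cup\cH]$.

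Apply shifts $S_{xy}$ with $x,y\in V$ to this family until none of them changes it. The result $\cG'$ is intersecting and $(m+1)$-symmetric, has the same size, and still lies between the same two families. Hence $\cG'=\cG[\cU\cup\cH']$ for some $\cH'\subseteq\cH$ with $|\cH'|=|\cH_v|$. By Claim~\ref{clm:valid}(b), $\cG'$ is shifted.

By \eqref{eq:fiber}, each $B\in\cH$ contributes at most $\binom{2r+1}{r}\alpha$ to $\Psi(\cG)$, and each $B\in\cH'$ contributes at least $\binom{2r+1}{r}\beta$ to $\Psi(\cG')$, where
\[
\alpha=(1-\lambda)(1-P_{k-1})+\lambda\delta,\qquad
\beta=(1-\lambda)(2-P_{k-1}-P_k)+\lambda(1-P_1-2\delta).
\]
Thus the expectation of $\Psi(\cG')-\Psi(\cG)$ is at least $\theta c_r(i\beta-N\alpha)$. Since $N=2i+t-1$ and $1-P_1=\frac2{r+2}$, we have
\[
i\beta-N\alpha=(1-\lambda)E_r+\lambda\Big(\frac{2i}{r+2}-(4i+t-1)\delta\Big).
\]
So some outcome satisfies \eqref{eq:step}.

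Finally, take $\cG=\cA^r$ and $\lambda=0$. The exceptional sets are then exactly the $i$-subsets of $V$, and $\cG[\cH_{2r+3}]=\cA^{r+1}$. Here $|\cH_{2r+3}|=i|\cH|/N$, and the two bounds on the contributions are equalities. This gives $\gamma_{r+1}-\gamma_r=c_rE_r$.
\end{proof}

We next estimate $E_r$.

\begin{lemma}\label{lem:sign}
Let $0\le r<d$, $i=d-r$ and $z=(k-1)(t-1)$. Then $E_r\ge-t$, and the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $2i\le z$, then $E_r\le0$.
\item[\textup{(b)}] If $2i>z$ and $r+2\ge k^3t$, then $E_r\ge0$.
\item[\textup{(c)}] If $i\ge4kt$ and $r+2\ge2k^2$, then $E_r\ge ik/n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
We have $1=P_0\ge P_1\ge\cdots\ge0$, which gives $E_r\ge-t$. Also $P_{e-1}-P_e=\frac{2e}{r+1+e}P_{e-1}$ for all $e\ge1$. Summing over $1\le e\le k-1$, we get
\[
\frac{k-1}2(P_{k-1}-P_k)=\frac{k(k-1)}{r+1+k}P_{k-1}\le1-P_{k-1}\le\frac{k(k-1)}{r+2}.
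\]
The first inequality gives $E_r\le(i-z/2)(P_{k-1}-P_k)$, and (a) follows.

In (b) and (c) we have $r+2\ge k^2$. The second inequality then gives
\[
P_{k-1}-P_k\ge\frac{2k}{r+2}\Big(1-\frac{k-1}{r+2}\Big)\Big(1-\frac{k(k-1)}{r+2}\Big)\ge\frac{2k}{r+2}\Big(1-\frac{k^2}{r+2}\Big),
\]
and consequently
\[
E_r\ge\frac k{r+2}\left(2i\Big(1-\frac{k^2}{r+2}\Big)-z\right).
\]
In (b), we have $2i\ge z+1$ and $\frac{k^2}{r+2}\le\frac1{kt}\le\frac1{z+1}$, so the right side is nonnegative. In (c), the last factor is at least $i-z\ge i/2$, while $r+2\le d+1\le n/2$.
\end{proof}

We can now reach a large symmetric block with no loss at all.

\begin{prop}\label{prop:block}
Let $k\ge2$ and $n\ge2400k^4t^2$, and put $M=2(d-4kt)+1$. For every shifted intersecting $\cG\subseteq\binom{[n]}s$, there is a shifted, intersecting and $M$-symmetric family $\cG'\subseteq\binom{[n]}s$ with $\Phi(\cG')\ge\Phi(\cG)$.
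\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Put $L=n-M=t+8kt$, so that $L\le n/6$ and $k\le s-L<s<M$. For an $s$-set $A$, the number $a=|A\cap[M]|$ lies between $s-L$ and $s$. Define $\Psi$ using
\[
\lambda=\frac1{600kt},\qquad\delta=\frac{60k^2t}{n},\qquad
\tau(A)=\frac{\binom M{a-k}}{\binom M{a-1}}=\prod_{e=1}^{k-1}\frac{a-e}{M-a+e+1}.
\]
Note that $\delta\le\frac1{10k^2}$. We first check the range of $\tau$. Since $2s=n-t+1$, the numerator and denominator of each factor differ by at most $L+t+2(k-1)\le10kt$. Each denominator is at least $M-s\ge n/3$. So each factor is within $30kt/n$ of $1$, and
\[
1-\delta/2\le\tau(A)\le\exp(\delta/2)\le1+\delta.
\]

\begin{claim}\label{clm:compare}
Every shifted family $\cA\subseteq\binom{[n]}s$ satisfies $\Phi(\cA)\le\Psi(\cA)$, with equality if $\cA$ is $M$-symmetric.
\end{claim}

\begin{poc}
Fix $C\subseteq[n]\setminus[M]$ and put $a=s-|C|$. The family $\cC=\{X\in\binom{[M]}a:X\cup C\in\cA\}$ is shifted, and $\ell(X\cup C)=\ell(X)$ for $X\in\cC$ because $a<M$. By Lemma~\ref{lem:run} and the LYM inequality for shadows,
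\[
\sum_{X\in\cC}\binom{\ell(X)}k=|\partial^k\cC|\ge\frac{\binom M{a-k}}{\binom M{a-1}}\,|\partial^1\cC|=\sum_{X\in\cC}\tau(X\cup C)\,\ell(X).
\]
Equality holds if $\cC$ is empty or is the whole layer $\binom{[M]}a$. Summing over $C$ and applying Lemma~\ref{lem:run} to $\cA$ proves the claim.
\end{poc}

Every family is $1$-symmetric. Starting from $\cG$, apply Proposition~\ref{prop:step} for $m=1,\ldots,M-1$, and call the final family $\cG'$. We show that no step decreases $\Psi$. This is clear for even $m$. For $m=2r+1<M$, we have $i=d-r>4kt$. By \eqref{eq:step}, it suffices to show that
\[
(1-\lambda)E_r+\lambda i\Big(\frac2{r+2}-5\delta\Big)\ge0.
\]
If $r+2\ge2k^2$, then Lemma~\ref{lem:sign}(c) gives $(1-\lambda)E_r\ge\frac{ik}{2n}=5\lambda i\delta$, as required. If $r+2<2k^2$, then $i\ge n/4$. The first term is at least $-t$, and the second is at least
\[
\lambda\cdot\frac n4\cdot\frac1{2k^2}=\frac n{4800k^3t}\ge t.
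\]
By Claim~\ref{clm:compare}, we conclude that $\Phi(\cG)\le\Psi(\cG)\le\Psi(\cG')=\Phi(\cG')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
If $k=1$, then $h=0$, and Lemma~\ref{lem:katona} gives $g(n,t,1)=0=\gamma_d$. So let $k\ge2$, and put $r_0=d-h$. In this proof we use Proposition~\ref{prop:step} with $\lambda=\delta=0$ and $\tau=1$, so that $\Psi=\Phi$ on shifted families.

We first show that $g(n,t,k)$ is attained by a shifted intersecting family that is $(2r_0+1)$-symmetric. By shifting, it is attained by a shifted intersecting family. If $n\le k(t-1)+2$, then $2d\le(k-1)(t-1)$, so $r_0=0$ and nothing more is needed. If $n\ge2400k^4t^2$, then $h=\lfloor(k-1)(t-1)/2\rfloor$, and by Proposition~\ref{prop:block} we may take the family to be $M$-symmetric. For $d-4kt\le r<r_0$, we have $r\ge n/4\ge k^3t$ and $d-r>h$. Hence $E_r\ge0$ by Lemma~\ref{lem:sign}(b). Applying Proposition~\ref{prop:step} for $m=M,\ldots,2r_0$ therefore does not decrease $\Phi$, and gives the required family.

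Now apply Proposition~\ref{prop:step} to this family for $m=2r_0+1,\ldots,2d$. For $r_0\le r<d$, Lemma~\ref{lem:sign}(a) gives $E_r\le0$. So the step $m=2r+1$ decreases $\Phi$ by at most $-c_rE_r=\gamma_r-\gamma_{r+1}$, and the even steps do not decrease it. We end with a shifted, intersecting and $(2d+1)$-symmetric family $\cG^*$ such that
\[
g(n,t,k)\le\Phi(\cG^*)+\gamma_{r_0}-\gamma_d.
\]

If $\cG^*$ is nonempty, then it contains $[s]$, and by symmetry it contains $\cA^d=\binom{[2d+1]}{s}$. Any other $s$-set has at most $d$ elements in $[2d+1]$, and so is disjoint from a member of $\cA^d$. Thus $\cG^*$ is either empty or equal to $\cA^d$. Since $\gamma_d=\binom{2d+1}{d+1}-\binom{2d+1}{d+1-k}\ge0$, in both cases $\Phi(\cG^*)\le\gamma_d$. Hence $g(n,t,k)\le\gamma_{r_0}=\gamma_{d-h}$, as required.
\end{proof}

\end{document}
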